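\documentclass[11pt,a4paper]{jpconf}
\usepackage{amsmath}
\def\MSbar{\ensuremath{\overline{\rm MS}}}
\def\DRbar{\ensuremath{\overline{\rm DR}}}
\def\ta{\tilde a}
\begin{document}

\title{The Bjorken sum rule with scalar degrees of freedom at the NNLO and the limits of the generalized BLM approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NNLO expression for the non-singlet coefficient function of the polarized Bjorken sum rule is known in QCD with gluinos and other fermions. We extend it to massless renormalizable gauge theories with arbitrary fermions, scalars, Yukawa and quartic couplings, provided that the probed quarks have gauge interactions only. The same is done for the Adler function. Both are given by their known $\{\beta\}$-expanded series, taken at one shifted coupling constant, which is found in closed form. The generalized Crewther relation follows for all these theories. We then show that the $\{\beta\}$-expansion is not universal. Once coloured scalars are admitted, there is no renormalization scheme in which both the Bjorken sum rule and the cusp anomalous dimension have matter-independent $\{\beta\}$-expansions at the NNLO. In particular, the conformal series by which the seBLM approach and the Principle of Maximal Conformality relate these quantities fails in ${\cal N}=4$ supersymmetric Yang-Mills theory, where all $\beta_i$ vanish.
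\end{abstract}

\section{Introduction}

A truncated series for a renormalization group (RG) invariant quantity depends on the scale and on the scheme in which the coupling is defined. The Brodsky-Lepage-Mackenzie (BLM) approach \cite{BLM} fixes the scale by absorbing the NLO term proportional to $\beta_0$. Its generalizations, the seBLM approach \cite{Mikh,KM} and the Principle of Maximal Conformality (PMC) \cite{PMC}, write every coefficient as a polynomial in the coefficients $\beta_i$ of the $\beta$-function. The part free of $\beta_i$ is interpreted as the series of a conformal theory. This interpretation presupposes that the polynomial does not depend on which fields make up the $\beta_i$.

Quarks alone do not determine the polynomial, so auxiliary fields are introduced. In \cite{KM,Kataev} the gluino contributions to the Adler function \cite{Chet97} and the Crewther relation \cite{Crewther,BK} were used to predict the NNLO Bjorken sum rule with $n_{gl}$ gluino multiplets. The direct check requested in \cite{Kataev} has since been made. Chetyrkin \cite{Chet22} computed both quantities through $O(\alpha_s^4)$ for any set of fermion representations. Baikov and Mikhailov \cite{BM} extracted all elements of the $\{\beta\}$-expansion at this order and found them independent of the fermion content, apart from a light-by-light term at $O(\alpha_s^4)$. These elements are the basis of current optimization studies \cite{KotM}.

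In all these works the auxiliary fields are fermions. For theories with scalars, the gauge $\beta$-functions are known at four loops \cite{Davies,BP,BKV}, and the Adler function of ${\cal N}=1$ SQCD is known at $O(\alpha_s^2)$ \cite{AKS}. The three-loop cusp anomalous dimension with adjoint scalars was computed in \cite{GHKM}. It was discovered there that its matter dependence can be absorbed into one effective coupling. We know of no NNLO result for the Bjorken sum rule with scalars.

Here we obtain this result and use it to test the $\{\beta\}$-expansion. The known objection to the BLM-type methods is that their conformal coefficients depend on the initial scheme \cite{Stevenson}. The obstruction found below is of a different kind, since it appears in a scheme-independent relation between two quantities.

\section{The $\{\beta\}$-expansion at the NNLO and the theories with scalar degrees of freedom}

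Consider a massless anomaly-free theory with a simple gauge group of dimension $N_A$, or with the group $U(1)$. It contains Weyl fermions $\psi_i$ and real scalars $\phi_a$ in arbitrary representations, the Yukawa interaction $-\frac12y^a_{ij}\phi_a\psi_i\psi_j+{\rm h.c.}$, and any quartic couplings $\lambda$. We count $y^2\sim\lambda\sim g^2$. The non-singlet currents are built from quarks with Casimir $C_F$, and {\it these quarks have no Yukawa couplings}.

Let $T(r)$ and $C(r)$ be the index and the Casimir of a representation, and let $C_\psi$, $C_\phi$ be the Casimir matrices of the fermions and scalars. We define
\begin{align}
T_f&=\tfrac12\sum_{\rm Weyl}T(r), & U_f&=\tfrac12\sum_{\rm Weyl}T(r)C(r), & Y_F&=\frac{{\rm tr}(C_\psi\, y^ay^{a\dagger})}{g^2N_A},\nonumber\\
T_s&=\tfrac12\sum_{\rm real}T(r), & U_s&=\tfrac12\sum_{\rm real}T(r)C(r), & Y_S&=\frac{(C_\phi)_{ab}\,{\rm tr}(y^ay^{b\dagger})}{2g^2N_A}.
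\end{align}
QCD with gluinos has $T_f=T_Fn_f+C_An_{gl}/2$ and $T_s=U_s=Y_F=Y_S=0$.

We use the \MSbar{} coupling $a=\alpha_s/(4\pi)$, taken at $\mu^2=Q^2$. It obeys $\mu^2da/d\mu^2=-\beta_0a^2-\beta_1a^3-\dots$, with \cite{MV}
\begin{align}
\beta_0&=\tfrac{11}{3}C_A-\tfrac43T_f-\tfrac13T_s,\nonumber\\
\beta_1&=\tfrac{34}{3}C_A^2-\tfrac{20}{3}C_AT_f-\tfrac23C_AT_s-4U_f-4U_s+Y_F .
\label{beta}
\end{align}

Four quantities will be needed. They are the Bjorken coefficient function, the Adler function, the anomalous dimension of the non-singlet vector correlator, and the light-like cusp anomalous dimension in a representation $R$:
\begin{equation}
C^{\rm Bjp}_{\rm NS}=1-3C_FA_c,\quad D_{\rm NS}=1+3C_FA_d,\quad
\gamma=1+3C_FA_\gamma,\quad K=4C_RA_k .
\end{equation}
Each $A_x$ starts as $a+O(a^2)$. In theories without scalars $A_x=F_x(a)+O(a^4)$, where
\begin{equation}
F_x(a)=a+\big(\beta_0x_2[1]+x_2[0]\big)a^2+
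\big(\beta_0^2x_3[2]+\beta_1x_3[0,1]+\beta_0x_3[1]+x_3[0]\big)a^3 .
\label{F}
\end{equation}
The elements do not depend on the fermion content. For the first two quantities they are \cite{Mikh,KM,BM}
\begin{align}
c_2[1]&=2,\qquad c_2[0]=\tfrac13C_A-\tfrac72C_F,\qquad c_3[2]=\tfrac{115}{18},\qquad c_3[0,1]=\tfrac{59}{12}-4\zeta_3,\nonumber\\
c_3[1]&=-\big(\tfrac{215}{36}-32\zeta_3+\tfrac{40}{3}\zeta_5\big)C_A-\big(\tfrac{166}{9}-\tfrac{16}{3}\zeta_3\big)C_F,\nonumber\\
c_3[0]&=\big(\tfrac{523}{36}-72\zeta_3\big)C_A^2+\tfrac{65}{3}C_FC_A+\tfrac12C_F^2;
\label{cel}\\[4pt]
d_2[1]&=\tfrac{11}{2}-4\zeta_3,\quad d_2[0]=\tfrac13C_A-\tfrac12C_F,\quad d_3[2]=\tfrac{302}{9}-\tfrac{76}{3}\zeta_3,\quad d_3[0,1]=\tfrac{101}{12}-8\zeta_3,\nonumber\\
d_3[1]&=\big(-\tfrac34+\tfrac{80}{3}\zeta_3-\tfrac{40}{3}\zeta_5\big)C_A-(18+52\zeta_3-80\zeta_5)C_F,\nonumber\\
d_3[0]&=\big(\tfrac{523}{36}-72\zeta_3\big)C_A^2+\tfrac{71}{3}C_FC_A-\tfrac{23}{2}C_F^2 .
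\label{del}
\end{align}
The RG equation for the vector correlator reads $A_\gamma=A_d-(\beta_0a^2+\beta_1a^3)\,\partial W/\partial a$. Here $W$ is the finite part of the correlator, normalized like $A_d$ \cite{BCKR}:
\begin{align*}
W=\big(\tfrac{55}{12}-4\zeta_3\big)a+\Big[&\big(\tfrac{3701}{216}-\tfrac{38}{3}\zeta_3\big)\beta_0
+\big(\tfrac{146}{27}-4\zeta_3-\tfrac{20}{3}\zeta_5\big)C_A\\
&-\big(\tfrac{143}{18}+\tfrac{74}{3}\zeta_3-40\zeta_5\big)C_F\Big]a^2 .
\end{align*}
This gives $\gamma_n[0]=d_n[0]$ and
\begin{align}
\gamma_2[1]&=\tfrac{11}{12},\qquad \gamma_3[2]=-\tfrac{77}{108},\qquad \gamma_3[0,1]=\tfrac{23}{6}-4\zeta_3,\nonumber\\
\gamma_3[1]&=\big(-\tfrac{1249}{108}+\tfrac{104}{3}\zeta_3\big)C_A-\big(\tfrac{19}{9}+\tfrac83\zeta_3\big)C_F .
\label{gel}
\end{align}
Finally, the three-loop cusp anomalous dimension \cite{MVV}, rewritten in the form (\ref{F}), has
\begin{align}
k_2[1]&=\tfrac53,\qquad k_2[0]=\big(\tfrac43-2\zeta_2\big)C_A,\qquad k_3[2]=-\tfrac13,\qquad k_3[0,1]=\tfrac{55}{12}-4\zeta_3,\nonumber\\
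k_3[1]&=\big(-\tfrac{319}{36}-\tfrac{20}{3}\zeta_2+34\zeta_3\big)C_A,\qquad
k_3[0]=\big(\tfrac{931}{36}-\tfrac{16}{3}\zeta_2-72\zeta_3+22\zeta_4\big)C_A^2 .
\label{kel}
\end{align}

From now on $F_x$ denotes the polynomial (\ref{F}) with these elements and with the {\it full} coefficients (\ref{beta}). Our first result, derived in Sections 3 and 4, is that in every theory of the class described above
\begin{equation}
C^{\rm Bjp}_{\rm NS}=1-3C_FF_c(\ta)+O(a^4),\qquad D_{\rm NS}=1+3C_FF_d(\ta)+O(a^4),
\label{main}
\end{equation}
where
\begin{align}
\frac1{\ta}&=\frac1a+\frac{T_s}{3}+a\Big[\Delta+\Big(\frac{13}{4}-4\zeta_3\Big)C_AT_s\Big],
\label{shift}\\
\Delta&=(12\zeta_3-4)U_s+\Big(\frac{11}{6}-4\zeta_3\Big)Y_F-\frac32Y_S .
\label{Delta}
\end{align}
Without scalars $\ta=a$, and the prediction of \cite{KM,Kataev} is recovered.

\section{The absorption of the scalar and Yukawa contributions into the coupling constant}

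We start with the group factors. Apart from the line that carries the currents, matter fields appear in closed loops that are attached to gluons only. Through the NNLO such loops occur in four ways:
\begin{itemize}
\item as one or two one-loop insertions in a single exchanged gluon;
\item in the two-loop self-energy of this gluon;
\item as one one-loop insertion in an NLO diagram;
\item as a one-loop three-gluon vertex.
\end{itemize}
The $d^{abc}$ part of the last subgraph vanishes by Furry's theorem and anomaly cancellation. The quartic coupling could enter only the two-loop self-energy. There it multiplies a scaleless tadpole or the integral $\int d^dk\,(2k+q)_\mu/[k^2(k+q)^2]=0$.

In the Yukawa diagrams, gauge invariance of $y^a$ reduces a pair of generators on different lines to Casimirs, so only $Y_F$ and $Y_S$ arise. The structures of the NNLO coefficient of $A_x$ that are absent in fermionic theories are therefore
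\begin{equation}
C_FT_s,\quad T_sT_f,\quad T_s^2,\quad U_s,\quad Y_F,\quad Y_S,\quad C_AT_s .
\label{list}
\end{equation}
All but the last survive in the abelian limit, where they are independent. Their coefficients can thus be found in the $U(1)$ theory, in which matter loops enter at this order only through the photon polarization operator $\Pi$.

We need $\Pi$ at two loops. Let $d=4-2\epsilon$, $q^2=1$ in Euclidean space, $k'=k+q$ and $l'=l+q$. Put
\[
(\rho_1,\dots,\rho_5)=\big(k^2,\,k'^2,\,l^2,\,l'^2,\,(k-l)^2\big),\qquad
\langle N\rangle=\int\!\!\int\frac{N}{\rho_1\rho_2\rho_3\rho_4\rho_5},
\]
with the \MSbar{} measure and a factor $1/(16\pi^2)$ removed from each loop. The standard massless integrals \cite{CKT} are, for $i\le4$ and up to $O(\epsilon)$,
\begin{align*}
I_0&=\langle1\rangle=6\zeta_3, &
I_1&=\langle\rho_5\rangle=\frac1{\epsilon^2}+\frac4\epsilon+12-\zeta_2,\\
I_2&=\langle\rho_i\rangle=\frac1{2\epsilon^2}+\frac5{2\epsilon}+\frac{19-\zeta_2}{2}, &
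I_3&=\langle\rho_1\rho_4\rangle=\langle\rho_2\rho_3\rangle=-\frac1{4\epsilon}-\frac{13}{8}.
\end{align*}
One-loop tensor reduction gives $\langle\rho_i^2\rangle=(I_2-I_3)/2$ and $\langle\rho_5^2\rangle=-I_1/2$. The other products of two $\rho$'s give scaleless integrals.

Below we list the contributions of the diagrams to $-(d-1)\Pi$, in the Feynman gauge and with the couplings removed. For a complex scalar of unit charge, the self-energy, vertex, one-seagull and two-seagull diagrams give
\begin{align*}
2\big\langle\rho_4(k+k')^2(k+l)^2/\rho_1\big\rangle&=8I_3-4I_2,\\
\big\langle(k+k')\!\cdot\!(l+l')\;(k+l)\!\cdot\!(k'+l')\big\rangle&=2I_0+4I_1-10I_2+2I_3,\\
-8\big\langle\rho_4\,(k+k')\!\cdot\!(k+l)\big\rangle&=6I_2-18I_3,\\
4d\,\langle\rho_1\rho_4\rangle&=4dI_3 .
\end{align*}
The sum is $-6/\epsilon-39+12\zeta_3$, so that $\Pi=2/\epsilon+43/3-4\zeta_3$.

Two models fix the Yukawa terms. In the first, a charged Dirac fermion interacts with a neutral real scalar through $y\phi\bar\psi\psi$, so that $Y_F=2y^2/g^2$ and $Y_S=0$. With $\hat k=k_\mu\gamma_\mu$, its diagrams give
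\begin{align*}
2\big\langle\rho_4\,{\rm tr}(\gamma_\mu\hat k\hat l\hat k\gamma_\mu\hat k')/\rho_1\big\rangle&=2(d-2)(I_2-I_3),\\
\big\langle{\rm tr}(\gamma_\mu\hat k\hat l\gamma_\mu\hat l'\hat k')\big\rangle&=4(d-2)I_3-2(d-3)I_1 .
\end{align*}
The sum is $3/\epsilon+29/2$, so that $\Pi=-1/\epsilon-11/2$.

In the second model the interaction is $y\phi^\dagger\bar\chi\psi+{\rm h.c.}$, with charged $\phi$, $\psi$ and a neutral Dirac field $\chi$. Here $Y_F=Y_S=2y^2/g^2$. The fermion self-energy is the same as before. The scalar self-energy and the diagrams with one photon on each charged field give
\begin{align*}
8\big\langle\rho_4(k+k')^2\,l\!\cdot\!(l-k)/\rho_1\big\rangle&=4I_2-8I_3,\\
2\big\langle{\rm tr}\big(\hat l'(\hat k+\hat k')\hat l(\hat l-\hat k)\big)\big\rangle&=8I_3-4I_1 .
\end{align*}
The total is $3/\epsilon+47/2$, so that $\Pi=-1/\epsilon-17/2$.

Together with the known fermion term \cite{BCKR}, the bare two-loop coefficient of $\Pi$ is
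\begin{align}
&U_f\Big(\frac2\epsilon+\frac{55}{3}-16\zeta_3\Big)+U_s\Big(\frac2\epsilon+\frac{43}{3}-4\zeta_3\Big)
-Y_F\Big(\frac1{2\epsilon}+\frac{11}{4}\Big)-\frac32Y_S\nonumber\\
&\qquad=\Big(U_f+U_s-\frac{Y_F}{4}+\frac{\epsilon\Delta}{2}\Big)\Big(\frac2\epsilon+\frac{55}{3}-16\zeta_3\Big)+O(\epsilon),
\label{Pi2}
\end{align}
with $\Delta$ given by Eq.~(\ref{Delta}). At one loop, the ratio of a complex scalar loop to a Dirac loop is exactly $1/[4(1-\epsilon)]$. The bare abelian theory therefore coincides, to our accuracy, with a purely fermionic one whose multiplicities depend on $\epsilon$. Its $\beta$-function coefficients are
\begin{equation}
\beta_0(\epsilon)=\beta_0-\frac{T_s}{3}\,\frac{\epsilon}{1-\epsilon},\qquad
\beta_1(\epsilon)=\beta_1-2\epsilon\Delta+O(\epsilon^2).
\label{beps}
\end{equation}

Such a dependence on $\epsilon$ amounts to a change of the coupling. To see this, take a quantity that needs only coupling renormalization, such as $A_c$ or $A_d$. Express the bare coupling $a_0$ through the \MSbar{} coupling $\ta$ of the auxiliary theory:
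\begin{equation}
\frac1{a_0}=\frac1{\ta}+\frac{\beta_0(\epsilon)}{\epsilon}+\ta\,\frac{\beta_1(\epsilon)}{2\epsilon}+O(\ta^2).
\label{bare}
\end{equation}
The coefficients of the series in $\ta$ are polynomials in the multiplicities and have no poles. Substituting multiplicities regular in $\epsilon$ then commutes with the limit $\epsilon\to0$, and this limit is $F_x(\ta)$.

The coupling $a$ obeys Eq.~(\ref{bare}) with $\beta_i$ in place of $\beta_i(\epsilon)$. Comparison gives $1/\ta=1/a+T_s/3+a\Delta$. This fixes the NLO term $T_s$ and the first six structures in (\ref{list}). The seventh is described by one number $\xi_x$ for each quantity. Thus in the non-abelian theory
\begin{equation}
A_x=F_x(\ta_x)+O(a^4),\qquad
\frac1{\ta_x}=\frac1a+\frac{T_s}{3}+a\big(\Delta+\xi_xC_AT_s\big),
\label{gen}
\end{equation}
where $\xi_x$ depends neither on the group nor on the matter content.

Anomalous dimensions acquire one more term. Let $W$ be the vector correlator, or the logarithm of a Wilson loop of size $1/Q$ with one cusp. Its one-gluon term has $n=2$ loops in the first case and $n=1$ in the second. The derivative $-Q^2\partial W/\partial Q^2$ needs only coupling renormalization and obeys Eq.~(\ref{gen}). The anomalous dimension is
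\begin{equation}
A_x=-Q^2\frac{\partial W}{\partial Q^2}-(\beta_0a^2+\beta_1a^3)\frac{\partial W}{\partial a}.
\label{RG}
\end{equation}
In a fermionic theory the RG equation fixes the coupling-dependent poles that are subtracted from the bare $W$. They are
\[
\frac{a}{n\epsilon}+a^2\left[\frac{\beta_0x_2[1]+x_2[0]}{(n+1)\epsilon}-\frac{\beta_0}{n(n+1)\epsilon^2}\right].
\]
Now substitute $\beta_0\to\beta_0(\epsilon)$ and $a\to\ta=a-T_sa^2/[3(1-\epsilon)]$. The expression acquires the finite part
\[
-\frac{T_s}{3}\left[\frac1n+\frac{x_2[1]}{n+1}-\frac1{n(n+1)}\right]a^2=-\frac{T_s\,(1+x_2[1])}{3(n+1)}\,a^2 ,
\]
which is not subtracted in the true theory. It must be added to the fermionic $W(\ta)$.

The change $a\to\ta$ leaves $\beta_0$ and $\beta_1$ unchanged, and the running of $y$ and $\lambda$ contributes beyond our order. For the Wilson loop $x_2[1]=5/3$ at every cusp angle \cite{GHKM}, so the light-like limit can be taken directly. Equation~(\ref{RG}) then gives
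\begin{equation}
A_\gamma=F_\gamma(\ta_d)+\frac{23}{54}\,T_s\beta_0a^3,\qquad
A_k=F_k(\ta_k)+\frac89\,T_s\beta_0a^3 ,
\label{anom}
\end{equation}
up to $O(a^4)$. Note that $A_\gamma$ contains the same constant $\xi_d$ as the Adler function.

\section{The prediction of the NNLO expression for the Bjorken polarized sum rule with arbitrary fermions and scalars}

Since $\xi_d$ is a pure number, one theory with $C_AT_s\ne0$ determines it. The Standard Model provides such a theory. Let $a_1,a_2,a_3$ be its gauge couplings $g_i^2/(16\pi^2)$, with $g_1$ in the usual hypercharge normalization. Let $n_g$ be the number of generations, and switch off the quark Yukawa couplings.

The terms of $\mu^2da_3/d\mu^2$ proportional to $a_3^2$ come from gluon self-energy diagrams with no internal gluon. Both external gluons lie on one quark loop, because the colour generators are traceless. These are the diagrams for $\gamma$, with $SU(2)$ or $U(1)$ as the gauge group and the Higgs doublet as the scalar field. Their parity-odd parts are proportional to the triangle anomaly and cancel. Each Weyl colour triplet contributes $a_3^2\gamma/3$.

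By Eq.~(\ref{anom}), the $a^3$ coefficient of $A_\gamma$ is
\begin{align}
&\beta_0^2\gamma_3[2]+\beta_1\gamma_3[0,1]+\beta_0\gamma_3[1]+\gamma_3[0]\nonumber\\
&\qquad-\tfrac23T_s\gamma_2[0]-\tfrac5{27}T_s\beta_0+\tfrac19T_s^2-\Delta-\xi_dC_AT_s .
\label{g3}
\end{align}
For $SU(2)$ without Yukawa couplings we have
\begin{gather*}
C_A=2,\quad C_F=\tfrac34,\quad T_f=n_g,\quad U_f=\tfrac34n_g,\quad T_s=\tfrac12,\quad U_s=\tfrac38,\\
\beta_0=\tfrac{43}{6}-\tfrac43n_g,\qquad \beta_1=\tfrac{259}{6}-\tfrac{49}{3}n_g,\qquad \Delta=\tfrac92\zeta_3-\tfrac32 .
\end{gather*}
There are $2n_g$ colour triplets in the doublets. The coefficient of $a_3^2a_2^3$ is therefore $3n_g/2$ times (\ref{g3}), namely
\begin{equation}
n_g\left[\frac{308345}{5184}+\frac{313}{12}\zeta_3-\frac32\xi_d
-n_g\Big(\frac{7733}{324}+\frac{110}{3}\zeta_3\Big)-\frac{154}{81}n_g^2\right].
\end{equation}
The four-loop result, obtained in \cite{Davies,BP} and given for general $n_g$ in Eq.~(30) of \cite{BKV}, is
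\begin{equation}
n_g\left[\frac{283073}{5184}+\frac{385}{12}\zeta_3
-n_g\Big(\frac{7733}{324}+\frac{110}{3}\zeta_3\Big)-\frac{154}{81}n_g^2\right].
\end{equation}
The $n_g^2$ and $n_g^3$ terms agree, and the linear term gives
\begin{equation}
\xi_d=\frac{13}{4}-4\zeta_3 .
\label{xid}
\end{equation}

The same four-loop result tests Section 3 with no free parameter. For $U(1)$ one has $T_f=5n_g/3$, $U_f=95n_g/108$, $T_s=1/2$ and $U_s=1/8$. Summed over the colour triplets of one generation, the second, fourth and sixth powers of the hypercharge are $11/18$, $137/648$ and $2081/23328$. Equation~(\ref{g3}) then gives the coefficient of $a_3^2a_1^3$:
\[
-n_g\left[\frac{27491}{15552}-\frac{1165}{2916}\zeta_3
+n_g\Big(\frac{195455}{26244}-\frac{21550}{2187}\zeta_3\Big)+\frac{42350}{19683}n_g^2\right].
\]
The Yukawa part of (\ref{g3}) is $2Y_F+\frac32Y_S$. For the $\tau$ Yukawa coupling, $g^2(Y_F,Y_S)/y_\tau^2$ equals $(\frac12,\frac12)$ for $SU(2)$ and $(\frac52,\frac12)$ for $U(1)$. With $a_\tau=y_\tau^2/(16\pi^2)$, the coefficients of $a_3^2a_2^2a_\tau$ and $a_3^2a_1^2a_\tau$ are then $21n_g/8$ and $253n_g/72$. All these numbers coincide with those of \cite{BKV}.

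To pass to the Bjorken sum rule we need only the original Crewther relation \cite{Crewther,ACGJ}. It states that $D_{\rm NS}C^{\rm Bjp}_{\rm NS}=1$ when the correlators of the non-singlet currents are conformally invariant.

Take ${\cal N}=4$ supersymmetric Yang-Mills (SYM) theory and couple quenched quarks to its gluons. This means that their multiplicity in closed loops other than the current-carrying one is set to zero. The quarks do not affect the running of any coupling, and chiral symmetry forbids Yukawa counterterms for them. The current correlators are therefore conformal in every order, just as in the quenched QED of \cite{ACGJ}. The invariants of this theory are
\begin{equation}
T_f=2C_A,\quad T_s=3C_A,\quad U_f=2C_A^2,\quad U_s=3C_A^2,\quad Y_F=2Y_S=24C_A^2 .
\label{N4}
\end{equation}
They give $\beta_0=\beta_1=0$ and $\Delta=(14-60\zeta_3)C_A^2$.

At $\beta_i=0$ the elements (\ref{cel}) and (\ref{del}) satisfy $[1+3C_FF_d(a)][1-3C_FF_c(a)]=1+O(a^4)$. Equation~(\ref{gen}) then yields
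\[
D_{\rm NS}C^{\rm Bjp}_{\rm NS}=1+9C_FC_A^2(\xi_c-\xi_d)a^3+O(a^4).
\]
Hence $\xi_c=\xi_d$, which completes the derivation of Eqs.~(\ref{main})--(\ref{Delta}).

Written out, the terms that must be added to the Bjorken sum rule of the theory without scalars are
\begin{align}
\delta C^{\rm Bjp}_{\rm NS}=3C_FT_s\,a^2-3C_F\Big[&\frac{205}{162}T_s^2+\frac{604}{81}T_sT_f
+\Big(\frac{229}{27}-\frac{16}{9}\zeta_3\Big)C_FT_s\nonumber\\
&-\Big(\frac{4093}{162}+4\zeta_3-\frac{40}{9}\zeta_5\Big)C_AT_s\nonumber\\
&-\Big(\frac{47}{3}-4\zeta_3\Big)U_s+\frac{37}{12}Y_F+\frac32Y_S\Big]a^3 .
\label{explicit}
\end{align}

Both functions in Eq.~(\ref{main}) depend on the same $\ta$. The generalized Crewther relation of fermionic theories \cite{BK,BM} therefore carries over, with one extra term:
\begin{equation}
D_{\rm NS}C^{\rm Bjp}_{\rm NS}=1+(\beta_0a+\beta_1a^2)\Big[\kappa_1a+\Big(\kappa_2-\frac23T_s\kappa_1\Big)a^2\Big]+O(a^4),
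\label{CBK}
\end{equation}
where $\kappa_1=(\frac{21}{2}-12\zeta_3)C_F$ and
\[
\kappa_2=\big(\tfrac{163}{2}-76\zeta_3\big)C_F\beta_0+\big(\tfrac{47}{3}-16\zeta_3\big)C_FC_A
-\big(\tfrac{397}{6}+136\zeta_3-240\zeta_5\big)C_F^2 .
\]
The factorization of the $\beta$-function in theories with scalars is here a consequence, and was not assumed.

\section{The conformal series in ${\cal N}=4$ SYM theory and the limits of the seBLM/PMC approach}

Equation~(\ref{main}) might suggest that scalars only change the scheme. If the same $\ta$ served for all quantities, the $\{\beta\}$-expansion would survive in that scheme. We test this by finding $\xi_k$. The scalar terms of the cusp anomalous dimension were computed in \cite{GHKM}, but the single constant we need follows quickly from the ${\cal N}=4$ result \cite{KLOV,GHKM}
\begin{equation}
A_k=a_{\rm DR}-2\zeta_2C_Aa_{\rm DR}^2+22\zeta_4C_A^2a_{\rm DR}^3+O(a^4),
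\label{KN4}
\end{equation}
which refers to the \DRbar{} coupling.

Dimensional reduction is dimensional regularization with $N_s=6+2\epsilon$ adjoint scalars (see e.g. \cite{HKMS}), and in ${\cal N}=4$ SYM theory $a_0=a_{\rm DR}$. For general $N_s$ one has $T_s=N_sC_A/2$, $U_s=N_sC_A^2/2$ and $Y_F=4N_sC_A^2$. Thus $\beta_0(\epsilon)=-\epsilon C_A/3$ and $\beta_1(\epsilon)=10\epsilon C_A^2/3$. Equation~(\ref{bare}) gives the relation to the \MSbar{} coupling of the theory with six scalars:
\begin{equation}
\frac1{a_{\rm DR}}=\frac1a-\frac13C_A+\frac53C_A^2a+O(a^2).
\label{DR}
\end{equation}
Combining this with Eqs.~(\ref{gen}) and (\ref{N4}), we find
\[
\frac1{\ta_k}=\frac1{a_{\rm DR}}+\frac43C_A+\Big(\frac{37}{3}-60\zeta_3+3\xi_k\Big)C_A^2a_{\rm DR}.
\]
With the elements (\ref{kel}) and $\beta_i=0$, Eq.~(\ref{anom}) becomes
\[
A_k=a_{\rm DR}-2\zeta_2C_Aa_{\rm DR}^2+\Big(22\zeta_4+\frac{47}{4}-12\zeta_3-3\xi_k\Big)C_A^2a_{\rm DR}^3 .
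\]
The NLO term and the NNLO terms with $\zeta_2$ and $\zeta_4$ agree with Eq.~(\ref{KN4}) automatically. The rest gives
\begin{equation}
\xi_k=\frac{47}{12}-4\zeta_3=\xi_c+\frac23 .
\label{xik}
\end{equation}

Now eliminate the coupling between $A_c$ and $A_k$. Equation~(\ref{xik}) implies $\ta_c=\ta_k+\frac23C_AT_sa^3$, and Eqs.~(\ref{gen}), (\ref{anom}) give
\begin{equation}
A_c=F_c\big(F_k^{-1}(A_k)\big)+\frac29\,T_s\,(3C_A-4\beta_0)\,A_k^3+O(A_k^4).
\label{rel}
\end{equation}
The first term has the form (\ref{F}). Its $\beta_i$-independent part is $A_k+f_2A_k^2+f_3A_k^3$, with
\begin{align}
f_2&=(2\zeta_2-1)C_A-\tfrac72C_F,\nonumber\\
f_3&=-\big(\tfrac{26}{3}+4\zeta_2+2\zeta_4\big)C_A^2+(31-14\zeta_2)C_FC_A+\tfrac12C_F^2 .
\label{f}
\end{align}
Equation~(\ref{rel}) leads to our second result.

\medskip
\noindent{\bf The absence of a universal $\{\beta\}$-expansion.} {\it Fix a non-abelian gauge group and the representation of the probed quarks. Consider a family of theories that contains all scalar-free theories made of two fermion representations with different Casimirs, and at least one theory with $T_s(3C_A-4\beta_0)\neq0$. There is no scheme $a'=a+u_1a^2+u_2a^3$ in which both $A_c$ and $A_k$ have the form (\ref{F}) with the same elements throughout the family. This holds even if $u_1$ and $u_2$ depend arbitrarily on the matter content.}
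\medskip

To prove it, suppose that such a scheme exists. Eliminating $a'$ gives $A_c=A_k+r_2A_k^2+r_3A_k^3$. Here $r_3$ is a combination of $\beta_0^2$, $\beta_1$, $\beta_0$ and $1$, with coefficients common to the whole family.

The coefficient $r_3$ does not depend on the scheme, so it can also be read off from Eq.~(\ref{rel}). In the scalar-free theories $\beta_0$ and $\beta_1$ are independent affine functions of the two multiplicities. These theories therefore fix the combination uniquely, as the one contained in the first term of Eq.~(\ref{rel}). The second term would then have to vanish throughout the family, which contradicts the assumption. The same proof applies with $A_d$ in place of $A_c$.

The consequences for scale setting are the following.
\begin{itemize}
\item
{\it The failure occurs in an exactly conformal theory.} In ${\cal N}=4$ SYM theory there is no $\beta_i$-term to absorb. Yet Eq.~(\ref{rel}) gives the third coefficient $f_3+2C_A^2$ instead of $f_3$. In terms of the coupling (\ref{DR}), the sum rule is
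\begin{align}
C^{\rm Bjp}_{\rm NS}=1-3C_F\Big[&a_{\rm DR}-\Big(C_A+\frac72C_F\Big)a_{\rm DR}^2\nonumber\\
&+\Big(-\frac{20}{3}C_A^2+31C_FC_A+\frac12C_F^2\Big)a_{\rm DR}^3\Big]+O(a^4).
\label{CN4}
\end{align}
The conformal series (\ref{f}), combined with Eq.~(\ref{KN4}), would give $-26/3$ in place of $-20/3$. All $\zeta$-values cancel in Eq.~(\ref{CN4}). This includes the term $-72\zeta_3C_A^2$, which is responsible for the large value of $c_3[0]$ noted in \cite{Kataev}.

\item
{\it The PMC is affected in the same way.} Its degeneracy relation equates the coefficient of $\beta_1$ at the NNLO with that of $\beta_0$ at the NLO \cite{PMC}. In the first term of Eq.~(\ref{rel}) both equal $1/3$, since $c_3[0,1]-k_3[0,1]=c_2[1]-k_2[1]=1/3$. For this relation the PMC and the seBLM approach thus give the same conformal coefficient $f_3$.

\item
{\it The conformal coefficient depends on the choice of auxiliary fields.} A $\{\beta\}$-expansion of Eq.~(\ref{rel}) does exist in any family where $T_s$ is an affine function of $\beta_0$. Fermion loops alone have $T_s=0$. Loops of ${\cal N}=1$ supermultiplets have $T_s=3C_A-\beta_0$. Scalar loops alone have $T_s=11C_A-3\beta_0$. The corresponding conformal coefficients are
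\[
f_3,\qquad f_3+2C_A^2,\qquad f_3+\tfrac{22}{3}C_A^2 .
\]
For $SU(3)$ quarks they equal $-123.9$, $-105.9$ and $-57.9$.
\end{itemize}

\section{Conclusions}

Equations (\ref{main})--(\ref{Delta}) give the Bjorken sum rule and the Adler function at the NNLO for any renormalizable matter sector that interacts with the probed quarks through gluons. They contain the gluino prediction of \cite{KM,Kataev} as a special case and imply the generalized Crewther relation (\ref{CBK}). Besides the known fermionic series, the derivation uses the two-loop calculation of Section 3, one published four-loop coefficient and the original Crewther relation.

The independence of the $\{\beta\}$-expansion from the matter content, established for fermions in \cite{Chet22,BM}, does not extend to scalars. No change of scheme restores it. The relation between the Bjorken sum rule and the cusp anomalous dimension retains the term $\frac23C_AT_sA_k^3$ when all $\beta_i$ vanish. The conformal coefficients of the generalized BLM approach are therefore properties of a chosen family of theories, and are not fixed by conformal symmetry and the gauge group alone.

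We have not obtained the scalar contributions at the N$^3$LO. Nor have we treated Yukawa couplings of the probed quarks, such as the quark-squark-gluino vertex of full supersymmetric QCD. Neither is needed for the conclusions of Section 5.

\section*{References}
\begin{thebibliography}{99}
\bibitem{BLM} Brodsky S J, Lepage G P and Mackenzie P B 1983 {\it Phys. Rev.} D {\bf 28} 228
\bibitem{Mikh} Mikhailov S V 2007 {\it JHEP} {\bf 0706} 009 (Preprint hep-ph/0411397)
\bibitem{KM} Kataev A L and Mikhailov S V 2015 {\it Phys. Rev.} D {\bf 91} 014007 (arXiv:1408.0122)
\bibitem{PMC} Mojaza M, Brodsky S J and Wu X G 2013 {\it Phys. Rev. Lett.} {\bf 110} 192001 (arXiv:1212.0049)
\bibitem{Kataev} Kataev A L 2015 The generalized BLM approach to fix scale-dependence in QCD: the current status of investigations {\it J. Phys.: Conf. Ser.} {\bf 608} 012078
\bibitem{Chet97} Chetyrkin K G 1997 {\it Phys. Lett.} B {\bf 391} 402 (Preprint hep-ph/9608480)
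\bibitem{Crewther} Crewther R J 1972 {\it Phys. Rev. Lett.} {\bf 28} 1421
\bibitem{BK} Broadhurst D J and Kataev A L 1993 {\it Phys. Lett.} B {\bf 315} 179 (Preprint hep-ph/9308274)
\bibitem{Chet22} Chetyrkin K G 2022 {\it Nucl. Phys.} B {\bf 985} 115988 (arXiv:2206.12948)
\bibitem{BM} Baikov P A and Mikhailov S V 2022 {\it JHEP} {\bf 2209} 185 (arXiv:2206.14063)
\bibitem{KotM} Kotlorz D and Mikhailov S V 2026 Preprint arXiv:2606.31592
\bibitem{Davies} Davies J, Herren F, Poole C, Steinhauser M and Thomsen A E 2020 {\it Phys. Rev. Lett.} {\bf 124} 071803 (arXiv:1912.07624)
\bibitem{BP} Bednyakov A and Pikelner A 2021 {\it Phys. Rev. Lett.} {\bf 127} 041801 (arXiv:2105.09918)
\bibitem{BKV} Bezuglov M A, Kniehl B A and Velizhanin V N 2026 Preprint arXiv:2607.21586
\bibitem{AKS} Aleshin S S, Kataev A L and Stepanyantz K V 2019 {\it JHEP} {\bf 1903} 196 (arXiv:1902.08602)
\bibitem{GHKM} Grozin A, Henn J M, Korchemsky G P and Marquard P 2015 {\it Phys. Rev. Lett.} {\bf 114} 062006 (arXiv:1409.0023); 2016 {\it JHEP} {\bf 1601} 140 (arXiv:1510.07803)
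\bibitem{Stevenson} Celmaster W and Stevenson P M 1983 {\it Phys. Lett.} B {\bf 125} 493; Stevenson P M 2023 Preprint arXiv:2308.05072
\bibitem{MV} Machacek M E and Vaughn M T 1983 {\it Nucl. Phys.} B {\bf 222} 83
\bibitem{BCKR} Baikov P A, Chetyrkin K G, K\"uhn J H and Rittinger J 2012 {\it JHEP} {\bf 1207} 017 (arXiv:1206.1284)
\bibitem{MVV} Moch S, Vermaseren J A M and Vogt A 2004 {\it Nucl. Phys.} B {\bf 688} 101
\bibitem{CKT} Chetyrkin K G, Kataev A L and Tkachov F V 1980 {\it Nucl. Phys.} B {\bf 174} 345
\bibitem{ACGJ} Adler S L, Callan C G, Gross D J and Jackiw R 1972 {\it Phys. Rev.} D {\bf 6} 2982
\bibitem{KLOV} Kotikov A V, Lipatov L N, Onishchenko A I and Velizhanin V N 2004 {\it Phys. Lett.} B {\bf 595} 521; Erratum 2006 {\it ibid.} {\bf 632} 754
\bibitem{HKMS} Harlander R, Kant P, Mihaila L and Steinhauser M 2006 {\it JHEP} {\bf 0609} 053
\end{thebibliography}
\end{document}
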